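\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Span}[1]{\operatorname{Span}\{#1\}}
\DeclareMathOperator{\grad}{grad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Contact reduction of spinors by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conti and Fino that decides when a generalized Killing spinor remains such under contact reduction by a circle. The spinor bundle of the quotient is realized as an eigenbundle of the ambient one, and the reduced equation is obtained by orthogonal projection. This gives the covariant derivative of the induced spinor whether or not it is generalized Killing.
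\end{abstract}
\vskip5pt\centerline{\small\textbf{MSC classification}: 53C25; 53C27, 53D20.}

\centerline{\small\textbf{Keywords}: Generalized Killing spinor, contact reduction, spin connection.}

\section*{Introduction}
A parallel spinor restricts on a hypersurface to a generalized Killing spinor \cite{BGM}. Contact metric manifolds with a compatible spinor of this kind include the simply connected Einstein-Sasaki manifolds and, in dimension five, the hypo manifolds of \cite{CS} whose structure is contact. Conti and Fino \cite{CF} asked when this class is closed under contact reduction \cite{Geiges}. Their main theorem answers the question for circle actions, in terms of the length $t$ of the fundamental vector field, and gives the symmetric tensor of the reduced spinor.

The proof in \cite{CF} follows the two stages of the reduction. The spinor is restricted to the zero set of the moment map, which introduces the Weingarten tensor, and then pushed down along a Riemannian submersion, which introduces the O'Neill tensor. The resulting equation is split into components and solved by means of three identities among these tensors, which rest on formulae for the covariant derivatives of the structure forms. We know of no other proof. Working with differential forms instead would require a way back from forms to spinors, which \cite{CF} provides only for real analytic structures.

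In this paper we perform both stages at once. Let $\tau$ be the unit tangent to the orbits and $\nu$ the unit normal to the zero set. The spinor lies in an eigenbundle $E$ of Clifford multiplication by $\tau\cdot\nu$, and $E$ is the pullback of the spinor bundle of the quotient. The terms of the spin connection that mix horizontal directions with $\tau$ or $\nu$ take $E$ to the other eigenbundle. They disappear on projecting to $E$, so they never have to be computed. A single scalar correction survives (Lemma~\ref{lemma:projection}), and we find it by differentiating the relation $\nu\cdot\psi=i\tau\cdot\psi$ along the orbits (Lemma~\ref{lemma:scalar}). The full theorem follows, in the smooth category and in every dimension (Theorem~\ref{thm:main}). No result of \cite{CF} is used.

\medskip
The ingredients have precedents. Splitting spinors according to an orthogonal decomposition of the tangent bundle is standard for submanifolds \cite{Bar}, as is the descent of invariant spinors along circle bundles \cite{AB}. The scalar correction is an odd-dimensional analogue of the term by which the orbit volume enters Futaki's formula for the Ricci form of a K\"ahler quotient \cite{Futaki} (see also \cite{Kajigaya}, and \cite{GO,Dragulete} for Sasaki quotients). It also occurs in \cite{CF}, as a component of the Weingarten tensor, and Lemma~\ref{lemma:scalar} is the counterpart of one of the three identities mentioned above. What is new here is the observation that, after projection, nothing else is needed.

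\section{Compatible spinors}
In this section we fix conventions, which agree with those of \cite{CF}.

A \emph{contact metric structure}, or contact $\mathrm{U}(n)$-structure, on a manifold $M$ of dimension $2n+1$ is a triple $(g,\alpha,F)$ with $d\alpha=-2F$ and, in suitable local oriented orthonormal coframes,
\[\alpha=e^{2n+1},\qquad F=e^1\wedge e^2+\dots+e^{2n-1}\wedge e^{2n}.\]
We put $\xi=\alpha^\sharp$ and $JV=(V\hook F)^\sharp$. Thus $J$ is skew-symmetric, $Je_{2k-1}=e_{2k}$ and $J\xi=0$. For an endomorphism $Q$ we write $Q(Y,Z)=g(Q(Y),Z)$.

Let $M$ be spin. Its spinor bundle $\Sigma M$ is modelled on the unique complex Clifford module of dimension $2^n$ on which $e_1\dotsm e_{2n+1}$ acts as $i^{n+1}$, with $V\cdot V=-g(V,V)$. In a spin frame over a local oriented orthonormal frame $(e_a)$, the Levi-Civita connection is given by
\begin{equation}\label{eqn:connection}
\nabla_Y\phi=Y(\phi)+\frac12\sum_{a<b}g(\nabla_Ye_a,e_b)\,e_a\cdot e_b\cdot\phi,
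\end{equation}
where $Y(\phi)$ is the derivative of the components of $\phi$; see \cite[II.4]{LM}.

A spinor $\psi$ is \emph{compatible} with the structure if $\xi\cdot\psi=i^{2n+1}\psi$ and $e_{2k-1}\cdot e_{2k}\cdot\psi=-i\psi$ for $1\le k\le n$. Equivalently,
\begin{equation}\label{eqn:compatible}
\xi\cdot\psi=(-1)^ni\psi,\qquad JV\cdot\psi=iV\cdot\psi\quad\text{for }V\perp\xi .
\end{equation}
A nonzero spinor is \emph{generalized Killing} if $\nabla_Y\psi=\frac12Q(Y)\cdot\psi$ with $Q$ symmetric. Its length is then constant, and we normalize it to be one.

Let $\langle\,,\rangle$ be the real part of the Hermitian product on $\Sigma M$. Tangent vectors act skew-symmetrically, so a unit spinor satisfies
\begin{equation}\label{eqn:products}
\langle\psi,Y\cdot\psi\rangle=0,\qquad \langle V\cdot\psi,Y\cdot\psi\rangle=g(V,Y).
\end{equation}
If it is compatible, \eqref{eqn:compatible} and \eqref{eqn:products} give, for all $V$ and $Y$,
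\begin{equation}\label{eqn:iproducts}
\langle i\psi,Y\cdot\psi\rangle=(-1)^n\alpha(Y),\qquad \langle iV\cdot\psi,Y\cdot\psi\rangle=g(JV,Y).
\end{equation}

\section{Reduction and projection}
In this section we describe the induced spinor and prove the theorem.

Let $S^1$ act on $M$ preserving $(g,\alpha,F)$ and a compatible spinor $\psi$; in particular, the action lifts to the spin structure. Let $X$ be the fundamental vector field, $t=|X|$, and $\mu=\alpha(X)$ the moment map. Assume that zero is a regular value of $\mu$ and that the action on $M_0=\mu^{-1}(0)$ is free. The contact reduction is the base of the circle bundle
\[\pi\colon M_0\to N=M/\!/S^1=M_0/S^1 .\]

Cartan's formula gives $d\mu=2X\hook F$. Along $M_0$ the field $X$ is nonzero, tangent to $M_0$ and orthogonal to $\xi$. Hence
\[\tau=t^{-1}X,\qquad \nu=J\tau\]
are orthonormal, and $\nu$ is normal to $M_0$. The horizontal distribution of $\pi$ is $\Hor=\Span{\tau,\nu}^\perp$; it contains $\xi$ and is preserved by $J$. The pullbacks of $\alpha$ and $F$ to $M_0$ are basic, and together with $g|_\Hor$ they define the induced contact metric structure on $N$. We identify vector fields on $N$ with invariant sections of $\Hor$.

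Call an oriented orthonormal frame of $M$ along $M_0$ \emph{adapted} if $e_{2n-1}=\tau$ and $e_{2n}=\nu$. The spin frames over adapted frames form a principal $\Spin(2n-1)$-bundle on $M_0$, whose quotient by $S^1$ is the induced spin structure of $N$.

Since $(\tau\cdot\nu)^2=-1$, we can write
\[\Sigma M|_{M_0}=E\oplus E',\qquad \tau\cdot\nu=-i\text{ on }E,\quad \tau\cdot\nu=i\text{ on }E'.\]
Horizontal vectors commute with $\tau\cdot\nu$, whereas $\tau$ and $\nu$ anticommute with it. Therefore
\begin{equation}\label{eqn:parity}
\Hor\text{ preserves }E\text{ and }E',\qquad \tau\text{ and }\nu\text{ interchange them}.
\end{equation}
So $E$ has rank $2^{n-1}$, and it is a Clifford module for $\Hor$ under
\[Y\bullet\phi=-Y\cdot\phi .\]
The sign has no effect on the action of $\Spin(2n-1)$. It makes the volume element of $\Hor$ act as $-i^{n+1}/(-i)=i^n$, as our convention requires in dimension $2n-1$. Thus $E=\pi^*\Sigma N$, and spinors on $N$ are the invariant sections of $E$.

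By \eqref{eqn:compatible} we have $\nu\cdot\psi=i\tau\cdot\psi$, so $\psi|_{M_0}$ is an invariant section of $E$. The corresponding spinor on $N$ is the \emph{induced spinor} $\psi^\pi$.

\begin{remark}
In \cite{CF} the same bundle is realized as $(1-\tau)\cdot E$. There $Y$ acts by $\underline{j}(Y)=\tau\cdot Y$, and the induced spinor is $(1-\tau)\cdot\psi$. Multiplication by $1-\tau$ is invertible, has constant coefficients in adapted frames, and satisfies
\[\tau\cdot Y\cdot(1-\tau)\cdot\phi=(1-\tau)\cdot(Y\bullet\phi).\]
It therefore identifies the two descriptions, including Clifford products, connections and induced spinors.
\end{remark}

The following is the main theorem of \cite{CF}, with the addition of a formula that holds unconditionally.

\begin{theorem}\label{thm:main}
Let $(M^{2n+1},g,\alpha,F)$ be a contact metric manifold, and $\psi$ a compatible generalized Killing spinor with symmetric tensor $Q$. Let $S^1$ act preserving the structure and $\psi$, with zero a regular value of $\mu$ and the action free on $\mu^{-1}(0)$. Then $\psi^\pi$ is compatible with the contact metric structure of $N=M/\!/S^1$, and $\nabla^N_Y\psi^\pi=\frac12B(Y)\bullet\psi^\pi$, where
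\begin{equation}\label{eqn:B}
B(Y,Z)=-Q(Y,Z)-Q(\tau,\tau)\alpha(Y)\alpha(Z)+(-1)^nt^{-1}dt(JY)\,\alpha(Z).
\end{equation}
The spinor $\psi^\pi$ is generalized Killing if and only if
\begin{equation}\label{eqn:condition}
dt\in\Span{X\hook F,\alpha}\quad\text{at every point of }\mu^{-1}(0),
\end{equation}
and in that case its symmetric tensor is
\[B(Y,Z)=-Q(Y,Z)-Q(t^{-1}X,t^{-1}X)\alpha(Y)\alpha(Z).\]
\end{theorem}

In the two lemmas below the hypotheses of the theorem are in force, $Y$ is a horizontal vector, and
\[\theta(Y)=g(\nabla_Y\tau,\nu).\]
The subscripts $E$ and $\Hor$ denote orthogonal projections.

\begin{lemma}\label{lemma:projection}
$\nabla^N_Y\psi^\pi=(\nabla_Y\psi)_E+\frac i2\theta(Y)\psi$.
\end{lemma}
\begin{proof}
Lift a local spin frame of $N$ to an invariant adapted one along $M_0$, and expand $\nabla_Y\psi$ by \eqref{eqn:connection}. If $e_a$ and $e_b$ are both horizontal, then $g(\nabla_Ye_a,e_b)$ is the corresponding connection coefficient of $N$, by Koszul's formula, because brackets of horizontal lifts project to brackets. These terms and $Y(\psi)$ add up to $\nabla^N_Y\psi^\pi$. The terms with exactly one horizontal factor lie in $E'$, by \eqref{eqn:parity}. The one remaining term is $\frac12\theta(Y)\,\tau\cdot\nu\cdot\psi=-\frac i2\theta(Y)\psi$.
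\end{proof}

\begin{lemma}\label{lemma:scalar}
$\theta(Y)=(-1)^nQ(\tau,\tau)\alpha(Y)-t^{-1}dt(JY)$.
\end{lemma}
\begin{proof}
Differentiate $(\nu-i\tau)\cdot\psi=0$ in the direction $\tau$, and anticommute $\nu-i\tau$ past $Q(\tau)$:
\[(\nabla_\tau\nu-i\nabla_\tau\tau)\cdot\psi=-\tfrac12(\nu-i\tau)\cdot Q(\tau)\cdot\psi=\bigl(Q(\tau,\nu)-iQ(\tau,\tau)\bigr)\psi .\]
Taking the product with $Y\cdot\psi$ and using \eqref{eqn:products} and \eqref{eqn:iproducts}, we get
\[g(\nabla_\tau\nu,Y)+g(\nabla_\tau\tau,JY)=-(-1)^nQ(\tau,\tau)\alpha(Y).\]
The first term equals $g(\nabla_Y\nu,\tau)=-\theta(Y)$, by the symmetry of the second fundamental form of $M_0$. The second equals $-t^{-1}dt(JY)$, because the Killing field $X$ satisfies $dt(X)=0$ and $\nabla_XX=-t\grad t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eqn:compatible} we have $\xi\bullet\psi=(-1)^{n-1}i\psi$, and $JV\bullet\psi=iV\bullet\psi$ for horizontal $V\perp\xi$. So $\psi^\pi$ is compatible.

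By \eqref{eqn:parity}, $(\nabla_Y\psi)_E=\frac12Q(Y)_\Hor\cdot\psi$. Since $i\psi=(-1)^n\xi\cdot\psi$, Lemma~\ref{lemma:projection} becomes
\[\nabla^N_Y\psi^\pi=-\tfrac12\bigl(Q(Y)_\Hor+(-1)^n\theta(Y)\xi\bigr)\bullet\psi^\pi ,\]
and Lemma~\ref{lemma:scalar} gives \eqref{eqn:B}.

A real vector is determined by its action on a unit spinor, so $\psi^\pi$ is generalized Killing exactly when this tensor $B$ is symmetric. The first two terms of \eqref{eqn:B} are symmetric, and
\[B(Y,\xi)-B(\xi,Y)=(-1)^nt^{-1}dt(JY).\]
Hence $B$ is symmetric if and only if $dt$ vanishes on $J\Hor$, and then the last term of \eqref{eqn:B} is zero. Finally, $J\Hor=\Span{\tau,\nu,\xi}^\perp$ and $dt(\tau)=0$. So $dt$ vanishes on $J\Hor$ if and only if $\grad t\in\Span{\nu,\xi}$, which is \eqref{eqn:condition}.
\end{proof}

It is noted in \cite{CF} that \eqref{eqn:condition} holds when the orbits have constant length. Along $M_0$ there is a converse, in analogy with the K\"ahler-Einstein case \cite{Futaki}.

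\begin{corollary}\label{cor:length}
In the situation of Theorem~\ref{thm:main}, let $n\geq2$. Then $\psi^\pi$ is generalized Killing if and only if $t$ is locally constant on $\mu^{-1}(0)$.
\end{corollary}
\begin{proof}
The form $X\hook F$ spans the conormal bundle of $M_0$. Thus \eqref{eqn:condition} says that $dt=f\alpha$ as forms on $M_0$, for some function $f$. If so, $df\wedge\alpha=2fF$. Evaluating on $(Y,JY)$, with $Y$ a unit vector in $\Hor\cap\ker\alpha$, gives $f=0$. The converse is immediate.
\end{proof}

\section{An example}
In this section we show that both outcomes occur on the round sphere $S^{2n+1}\subset\C^{n+1}$, $n\ge2$. Its standard contact metric structure carries a compatible $\SU(n+1)$-invariant Killing spinor, with $Q=\lambda g$ and $\lambda=\pm1$.

Let $S^1$ act with nonzero weights $w_0,\dots,w_n$ of sum zero, each positive weight being coprime to each negative one. Writing $s_j=|z_j|^2$, we have
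\[\mu=\pm\sum w_js_j,\qquad t^2=\sum w_j^2s_j ,\]
and the hypotheses of Theorem~\ref{thm:main} hold. On $M_0$ the $s_j$ range over the convex set defined by $s_j\ge0$, $\sum s_j=1$ and $\sum w_js_j=0$, which contains a point with all $s_j>0$. So $t$ is locally constant on $M_0$ exactly when $w_j^2=a+bw_j$ for some constants $a,b$ and all $j$, that is, when the weights take only two values. By Corollary~\ref{cor:length}, these are the actions for which $\psi^\pi$ is generalized Killing, and then $B=-\lambda(g+\alpha\otimes\alpha)$. On $S^7$, the weights $(1,1,-1,-1)$ have this property and the weights $(1,3,-2,-2)$ do not.

\end{document}
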